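\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}

\title[Minimal Connectivity in Graphs with Ends]{Minimal Connectivity in Graphs with Ends:\\ Existence and Points of Small Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A standard subspace of the Freudenthal compactification of a locally finite graph is \emph{$k$-connected} if it cannot be disconnected by deleting fewer than $k$ vertices or ends. Diestel asked whether one can always delete edges from such a space so as to make it edge-minimal with this property. We prove that the answer is yes for $k=2$ and no for every $k\geq 3$. For Halin's theorem on small degrees the two cases change places: an edge-minimal $k$-connected standard subspace has a vertex or end of degree at most $k$ whenever $k\geq 3$, but need not have one when $k=2$.
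\end{abstract}

\maketitle

\section{Introduction}

Every finite $k$-connected graph has a spanning subgraph which is edge-minimal $k$-connected, and by a theorem of Halin, \cite{Halin69}, every such subgraph has a vertex of degree $k$. For $k\geq 2$ the second fact survives in infinite graphs, \cite{Halin71,MaderInf}. The first does not: the double ladder is $2$-connected, but every $2$-connected spanning subgraph of it has a rung to spare. The difficulty disappears in this example once paths may run through ends, which suggests looking for minimal objects among the subspaces of the Freudenthal compactification.

Let $G$ be a connected, locally finite graph and $|G|$ its Freudenthal compactification. A \emph{standard subspace} of $|G|$ is the closure $X$ of a subgraph of $G$. If $F$ is a set of edges, then $X-F$ arises from $X$ by removing their interiors, and we call it a \emph{spanning} subspace of $X$. If $S$ is a finite set of vertices and ends, then $X-S$ arises by removing $S$ and the interiors of all edges incident with $S$. We call $X$ \emph{$k$-connected} if it has more than $k$ vertices and $X-S$ is connected whenever $|S|<k$. (As for finite graphs, allowing edges in $S$ gives the same notion.) It is \emph{edge-minimal $k$-connected} if, in addition, $X-e$ fails to be $k$-connected for every edge $e$ of $X$. If $G$ is a $k$-connected graph, then $|G|$ is a $k$-connected space.

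In his survey of the topological approach to infinite graphs, Diestel asks whether every $k$-connected standard subspace has a spanning subspace which is edge-minimal $k$-connected, \cite[Problem~4.7]{DSurv}. He goes on to propose extending Halin's theorem to edge-minimal subspaces, with an end allowed in place of the vertex of small degree. These questions are taken up by Stein in \cite{SteinMin,SteinExt}. In this paper we settle both of them for $k$-connected subspaces, for every $k\geq 2$.

\subsection{The Main Theorems}

Section~\ref{sec:exist} answers the question of existence.

\begin{theorem*}[A]\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Every $2$-connected standard subspace has a spanning subspace which is edge-minimal $2$-connected. In particular, this holds for $|G|$ whenever $G$ is a $2$-connected locally finite graph.
\item For every $k\geq 3$ there is a one-ended $k$-connected graph $G$ of maximum degree $k+1$ such that no standard subspace of $|G|$, spanning or not, is edge-minimal $k$-connected.
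\end{enumerate}
\end{theorem*}

The \emph{degree} of a vertex of $X$ is the number of edges of $X$ incident with it. The \emph{degree} of an end $\omega$ in $X$ is the supremum of the sizes of families of arcs in $X$ which end in $\omega$ and are otherwise disjoint. In Section~\ref{sec:degree} we determine when Halin's theorem holds.

\begin{theorem*}[B]\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For $k\geq 3$, every edge-minimal $k$-connected standard subspace $X$ has a vertex or an end of degree at most $k$. Indeed, every neighborhood of an end in $X$ contains a vertex of degree $k$, or continuum many ends of degree at most $k$.
\item For every $d\geq 3$ there is an edge-minimal $2$-connected standard subspace whose vertices all have degree $d$ and whose only end has infinite degree.
\end{enumerate}
\end{theorem*}

The closest earlier results concern the weaker notion of connectivity in which ends may not be deleted. That notion passes to intersections of decreasing chains of spanning subspaces, so minimal subspaces exist by Zorn's Lemma, see \cite{DSurv}, and Stein proved a version of Halin's theorem for them, \cite{SteinExt}. Once ends may be deleted, the chain argument breaks down even for $k=2$ (Example~2 below). To prove Theorem~(A)(i) we first delete edges in such a way that no later deletions can produce, in the limit, an end separating two given vertices. Theorem~(B)(i) combines Mader's argument on cycles in minimally connected graphs, \cite{MaderFin,MaderInf}, with a limit argument for separators. The method of locating ends of small degree by nested sets with small boundary is that of Stein, \cite{SteinMin}.

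\subsection{Examples}

The following examples show what ends contribute to connectivity. The last one proves Theorem~(B)(ii).

\subsubsection*{Example 1.} Let $G$ be the double ladder. Deleting all the rungs from $|G|$ leaves a circle through both ends, and this circle is edge-minimal $2$-connected.

\subsubsection*{Example 2.} Let $G$ be the Cartesian product of a ray and a path with four vertices. So $G$ consists of two one-way infinite ladders, joined by edges $f_1,f_2,\ldots$, and it has a single end $\omega$. Each space $|G|-\{f_1,\ldots,f_n\}$ is $2$-connected. In the intersection of these spaces, however, the ladders are connected only through $\omega$. Deleting superfluous edges one at a time may therefore destroy $2$-connectedness.

\subsubsection*{Example 3.} Let $T$ be the $d$-regular tree, where $d\geq 3$. Choose a root, and form $G$ by adding a path through each level of $T$. Then $G$ is locally finite with a single end $\omega$, and $X=T\cup\{\omega\}$ is a standard subspace. The space $X-\omega=T$ is connected. So is $X-v$ for each vertex $v$, since all components of $T-v$ are infinite and have $\omega$ in their closure. But $X-e-\omega$ is disconnected for every edge $e$. Hence $X$ is edge-minimal $2$-connected. Its vertices have degree $d$, and $\omega$ has infinite degree because $T$ contains infinitely many disjoint rays.

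\section{Properties of Standard Subspaces}\label{sec:basic}

\subsection{Basic Properties}

We collect some routine facts; see \cite[Chapter~8]{DBook} for background. Let $X$ be a standard subspace, and let $P$ be the set of all vertices and ends in $X$. Then $P$ is compact, metrizable and zero-dimensional, and we fix a metric on it. The vertices are the isolated points of $P$, and they are dense in $P$. Passing to a spanning subspace does not change $P$. Unless stated otherwise, `point', `open' and `clopen' refer to $P$.

For an open set $O$, let $X[O]$ consist of $O$ and all edges of $X$ \emph{inside} $O$, that is, with both endvertices in $O$. An edge \emph{leaves} $O$ if exactly one of its endvertices is in $O$. The \emph{components} of $O$ in $X$ are the intersections with $P$ of the components of $X[O]$. A \emph{splitting} of $O$ is a partition into two non-empty open sets with no edge between them. A \emph{region} is a non-empty clopen set $R$ such that $X[R]$ is connected. A sequence of edges \emph{converges} to an end if the sequences of their endvertices do.

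\begin{lemma}\label{lem:basic}
Let $X$ be a standard subspace and $O$ an open set.
\begin{enumerate}[label=(\alph*)]
\item Every infinite set of edges contains a sequence converging to an end. In particular, only finitely many edges leave any clopen set.
\item $X[O]$ is connected if and only if $O$ has no splitting.
\item Suppose $X$ is connected. Then every clopen set has finitely many components, and they are regions. The components of $O$ are open, and any two points in one component of $O$ lie in a region contained in $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By local finiteness and compactness, some sequence of distinct endvertices of the given edges converges to an end. Their neighbors converge to the same end, since a finite set of vertices has only finitely many neighbors.

(b) Edges are connected, so a disconnection of $X[O]$ induces a splitting. Conversely, if $A,B$ is a splitting, then $X[A]$ and $X[B]$ partition $X[O]$, and by (a) both are closed in $X[O]$.

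(c) Let $D\neq P$ be clopen, and partition it into non-empty clopen sets with no edges between them. As $X$ is connected, each class contains an endvertex of one of the finitely many edges leaving $D$. So there is such a partition with the largest possible number of classes, and by (b) its classes are regions. It follows that every point has a neighborhood base of regions.

Two regions which meet, or are joined by an edge, have a region as their union. Hence lying in a common region contained in $O$ is an equivalence relation on $O$. Its classes are open, induce connected subspaces, and have no edges between them. So they are the components of $O$.
\end{proof}

A \emph{separation} of $X$ is a triple $(A,S,B)$ where $S\subseteq P$ is finite and $A,B$ is a splitting of $P\setminus S$. Its \emph{order} is $|S|$. By Lemma~\ref{lem:basic}(b), a standard subspace with more than $k$ vertices is $k$-connected if and only if it has no separation of order less than $k$. In that case all its vertices have degree at least $k$. Note also that $X$ is $k$-connected as soon as one of its spanning subspaces is.

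\subsection{Two Disjoint Connections}

The next lemma is a form of Menger's theorem, compare \cite{TV}. We derive it from the finite theorem by way of the representation of $X$ as an inverse limit of finite multi-graphs given by Espinoza, Gartside and Pitz, \cite{EGP}.

\begin{lemma}\label{lem:two}
Let $u,v$ be distinct vertices of a $2$-connected standard subspace $X$. Then $P\setminus\{u,v\}$ is the union of two disjoint, possibly empty, clopen sets $D_1,D_2$ such that, for $i=1,2$, the vertices $u$ and $v$ lie in the same component of $D_i\cup\{u,v\}$.
\end{lemma}

\begin{proof}
This is trivial if $u$ and $v$ are adjacent in $X$, so assume they are not. By Lemma~\ref{lem:basic}(c) there are finite partitions $\mathcal U_1,\mathcal U_2,\ldots$ of $P$ into regions, each refining the one before, whose mesh tends to zero, and which all have $\{u\}$ and $\{v\}$ as classes. Let $G_n$ be the finite connected multi-graph obtained from $X$ by contracting $X[U]$ for every $U\in\mathcal U_n$. If some $G_n$ contains two internally disjoint $u$--$v$ paths, let $D_1$ be the union of the classes forming the interior of one of them, and put $D_2=P\setminus(D_1\cup\{u,v\})$.

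Otherwise, by Menger's theorem, every $G_n$ has a vertex other than $u,v$ which separates $u$ from $v$. If a class of $\mathcal U_{n+1}$ does so in $G_{n+1}$, then the class of $\mathcal U_n$ containing it does so in $G_n$, because all classes are regions. By K\H{o}nig's Infinity Lemma there is a point $x\neq u,v$ whose class separates $u$ from $v$ in every $G_n$. Since $X-x$ is connected, $u$ and $v$ lie in a region $R$ which misses $x$. For large $n$ the set $R$ is a union of classes of $\mathcal U_n$. These classes span a connected subgraph of $G_n$ which contains $u$ and $v$ but not the class of $x$, a contradiction.
\end{proof}

\section{Existence of Edge-Minimal Subspaces}\label{sec:exist}

In this section we prove Theorem~(A). Part (i) is Theorem~\ref{thm:two} and part (ii) is Theorem~\ref{thm:three}.

\subsection{Seams}

The following definition isolates what went wrong in Example~2.

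\begin{defn}
Let $X$ be a $2$-connected standard subspace. A \emph{seam} of $X$ is a triple $(A,\omega,B)$, where $\omega$ is an end and $A,B$ are non-empty open sets partitioning $P\setminus\{\omega\}$, such that $X-F$ is $2$-connected for every finite set $F$ of $A$--$B$ edges. We call it a seam \emph{at} $\omega$, and a \emph{$u$--$v$ seam} if $u\in A$ and $v\in B$.
\end{defn}

By Lemma~\ref{lem:basic}(a), every open neighborhood of $\omega$ has all but finitely many of the $A$--$B$ edges inside it. Observe also that a seam of a $2$-connected spanning subspace of $X$ is a seam of $X$. So deleting edges never creates seams.

The next lemma is the main step. It removes all $u$--$v$ seams at the ends in a given clopen set, and does so without disconnecting anything within that set. By a \emph{coloring} of an open set we mean a locally constant map from it to $\{0,1\}$. An edge is \emph{mixed} if its endvertices have different colors.

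\begin{lemma}\label{lem:key}
Let $X$ be a $2$-connected standard subspace, $D$ a clopen set, and $u,v$ two vertices in the same component of $P\setminus D$. Then we can delete edges inside $D$ to obtain a $2$-connected subspace $Y$ such that
\begin{enumerate}[label=(\roman*)]
\item $D$ has the same components in $Y$ as in $X$, and
\item $Y$ has no $u$--$v$ seam at an end in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a subspace \emph{admissible} if it is $2$-connected, arises from $X$ by deleting edges inside $D$, and satisfies (i). Thus $X$ is admissible. Let $W$ be the finite set of vertices in $D$ which are incident with an edge of $X$ leaving $D$. A map $W\to\{0,1\}$ is a \emph{trace} of an admissible subspace $Y$ if, for some end $x\in D$, it extends to a coloring of $D\setminus\{x\}$ under which no edge of $Y$ inside $D$ is mixed.

Choose an admissible $Y$ with as many traces as possible. Deleting edges cannot destroy a trace, so
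\begin{equation}\label{eq:max}
\text{every admissible $Y'\subseteq Y$ has the same traces as $Y$.}
\end{equation}
Suppose that $Y$ has a $u$--$v$ seam $(A,\omega,B)$ with $\omega\in D$. Let $C$ be the set of $A$--$B$ edges of $Y$ inside $D$, and put $Z=Y-C$.

\smallskip
{\bf Claim 1:} {\it $Z$ is connected, and so is $Z-y$ for every point $y\neq\omega$.}

Otherwise $Z$ has a separation $(L,S,R)$ of order at most one with $\omega\in R$. The set $F_0$ of edges in $C$ which are not inside $R$ is finite, and $(L,S,R)$ is a separation of $Y-F_0$. This contradicts the definition of a seam, and proves the claim.

\smallskip
By Lemma~\ref{lem:basic}(c), the set $D$ has finitely many components in $Z$, all of them clopen. Let $K$ be the one containing $\omega$. Let $F$ be the set of all $A$--$B$ edges of $Y$ which are not inside $K$. Then $F$ is finite, so $Y-F$ is $2$-connected. We shall find a point separating $u$ from $v$ in $Y-F$, which is the desired contradiction.

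We first restore some edges to $Z$. Consider the multi-graph whose vertices are the components of $P\setminus\{\omega\}$ in $Z$, and whose edges are the edges of $C$ inside $K$. These components are open, every edge of $Y-F$ not in $Z$ is an edge of $C$ inside $K$, and $Y-F-\omega$ is connected. So this multi-graph is connected. Let $T_1\subseteq C$ be the edge set of a spanning tree of it.

Next consider the multi-graph whose vertices are the components of $D$ in $Z$, and whose edge set is $C$. Let $T_2\subseteq C$ consist of the edges of one spanning tree of each of its components. No edge of $T_2$ is inside $K$. Let $Y'$ be obtained from $Z$ by adding the edges in $T_1\cup T_2$. Then $Y'$ is $2$-connected by Claim~1 and the choice of $T_1$, and it satisfies (i) by the choice of $T_2$. So $Y'$ is admissible.

\smallskip
{\bf Claim 2:} {\it There is a coloring $c$ of $P\setminus\{\omega\}$ with $c(u)\neq c(v)$ under which every mixed edge of $Y$ is an $A$--$B$ edge, and no edge of $Y'$ inside $K$ is mixed.}

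Only edges inside $D$ have been deleted from $X$, and $\omega\in D$. Hence $u$ and $v$ lie in the same component $N$ of $P\setminus\{\omega\}$ in $Z$. Let $c$ be $0$ on $N\cap A$ and $1$ on $N\cap B$. On each other component let $c$ be constant. Choose these constants by induction on the distance from $N$ in the tree $T_1$, so that no edge of $T_1$ is mixed. Then $c$ is locally constant and $c(u)\neq c(v)$.

An edge of $Y$ which is not an $A$--$B$ edge belongs to $Z$. So it is inside $N\cap A$, inside $N\cap B$, or inside one of the other components, and it is not mixed. The only $A$--$B$ edges of $Y'$ inside $K$ are those in $T_1$, and they are not mixed either. This proves the claim.

\smallskip
{\bf Claim 3:} {\it There are an end $x\in D$ and a coloring $c'$ of $D\setminus\{x\}$ which agrees with $c$ on $W\cap K$, and under which no edge of $Y$ inside $D$ is mixed.}

Color $K\setminus\{\omega\}$ according to $c$, and give each other component of $D$ in $Z$ a constant color. Since $T_2$ is a forest on these components, we can choose the constants so that no edge of $T_2$ is mixed, working outwards from $K$ in the tree containing $K$. By Claim~2, no edge of $Y'$ inside $D$ is mixed under this coloring of $D\setminus\{\omega\}$. Its restriction to $W$ is therefore a trace of $Y'$. By \eqref{eq:max} it is also a trace of $Y$, and the claim follows.

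\smallskip
Finally, color $P\setminus\{x\}$ by using $c'$ on $K$ and $c$ outside $K$. This is a coloring because $K$ is clopen, and it gives $u$ and $v$ different colors. Let $e$ be an edge of $Y$ which is mixed under it. By Claim~3, $e$ is not inside $K$. If $e$ joins $K$ to $D\setminus K$, then it is not in $Z$, so it lies in $C$. In all other cases, any endvertex of $e$ in $K$ belongs to $W$, so $e$ is mixed under $c$ and Claim~2 applies. Either way $e$ is an $A$--$B$ edge which is not inside $K$, that is, $e\in F$. So the two color classes, together with $\{x\}$, form a separation of $Y-F$ of order one. This contradiction proves (ii).
\end{proof}

\begin{prop}\label{prop:pair}
Let $u,v$ be distinct vertices of a $2$-connected standard subspace $X$. Then $X$ has a $2$-connected spanning subspace with no $u$--$v$ seam.
\end{prop}

\begin{proof}
Take $D_1$ and $D_2$ from Lemma~\ref{lem:two}. As $P\setminus D_1=D_2\cup\{u,v\}$, we may apply Lemma~\ref{lem:key} to $X$ and $D_1$, obtaining $Y_1$. No edge at $u$ or $v$ has been deleted, and $D_1$ has kept its components. So in $Y_1$ the vertices $u$ and $v$ still lie in the same component of $D_1\cup\{u,v\}=P\setminus D_2$. Apply Lemma~\ref{lem:key} to $Y_1$ and $D_2$, obtaining $Y_2$. Every end lies in $D_1$ or $D_2$, and every seam of $Y_2$ is a seam of $Y_1$. Hence $Y_2$ has no $u$--$v$ seam.
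\end{proof}

\subsection{The Case $k=2$}

\begin{theorem}\label{thm:two}
Every $2$-connected standard subspace $X$ has a spanning subspace which is edge-minimal $2$-connected.
\end{theorem}

\begin{proof}
We may assume that $X$ has infinitely many vertices. Enumerate its edges as $e_1,e_2,\ldots$, and its ordered pairs of distinct vertices as $(u_1,v_1),(u_2,v_2),\ldots$. We define $2$-connected spanning subspaces $X=X_0\supseteq X_1\supseteq\cdots$. Given $X_{n-1}$, use Proposition~\ref{prop:pair} to find a $2$-connected spanning subspace $X_n'$ of it with no $u_n$--$v_n$ seam. Put $X_n=X_n'-e_n$ if this space is $2$-connected, and $X_n=X'_n$ otherwise. Let $Y=\bigcap_n X_n$.

Suppose that $Y$ has a separation $(A,S,B)$ of order at most one. Then every finite set of $A$--$B$ edges is missing from $X_m$ for all large $m$. If $S$ contains no end, then $X$ has only finitely many $A$--$B$ edges by Lemma~\ref{lem:basic}(a). So $(A,S,B)$ is a separation of some $X_m$, which is impossible.

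Hence $S=\{\omega\}$ for an end $\omega$. The vertices are dense, so there is an $n$ with $u_n\in A$ and $v_n\in B$. For every finite set $F$ of $A$--$B$ edges, $X'_n-F$ contains some $X_m$, and is therefore $2$-connected. So $(A,\omega,B)$ is a $u_n$--$v_n$ seam of $X'_n$, contrary to the choice of $X_n'$.

Thus $Y$ is $2$-connected. If $e_n$ is an edge of $Y$, then $X_n'-e_n$ is not $2$-connected, and neither is its spanning subspace $Y-e_n$.
\end{proof}

\subsection{The Case $k\geq 3$}

\begin{theorem}\label{thm:three}
For every $k\geq 3$ there is a one-ended $k$-connected graph $G$ of maximum degree $k+1$ such that no standard subspace of $|G|$ is edge-minimal $k$-connected.
\end{theorem}

\begin{proof}
Put $m=k-2$. Take disjoint double rays
\[
R_{i,j}=\cdots r_{i,j}^{-1}\,r_{i,j}^{0}\,r_{i,j}^{1}\cdots\qquad(i\in\Z,\ 1\leq j\leq m).
\]
For all $i\in\Z$, $n\geq 1$ and $1\leq j,j'\leq m$, join $r_{i-1,j}^{n}$ to $r_{i,j'}^{1-n}$. The resulting graph $H$ is $k$-regular. Its vertex set is partitioned by the sets
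\[
D_i=\{r_{i-1,j}^{n},\ r_{i,j}^{1-n}\colon n\geq 1,\ 1\leq j\leq m\}\qquad(i\in\Z).
\]
Each $H[D_i]$ is the Cartesian product of $K_{m,m}$ with a ray, so it is connected and one-ended. The remaining edges of $H$ are the edges $r_{i,j}^0r_{i,j}^1$, which join $D_i$ to $D_{i+1}$.

Let $U=\{r_{i,1}^{2n}\colon i\in\Z,\ n\geq 1\}$. This set is independent in $H$, and meets every $D_i$ in an infinite set. Further, $H-U$ is connected. Indeed, the $m$ rays $r_{i,j}^0r_{i,j}^{-1}\cdots$ avoid $U$, they all start at neighbors of $r_{i-1,1}^1\notin U$, and every other vertex of $D_i$ has a neighbor on them. So each $H[D_i\setminus U]$ is connected, and the edges between different sets $D_i$ avoid $U$.

Choose a matching $M$ of new edges on $U$, each joining $D_0$ to some other $D_i$, such that for every $i\neq 0$ infinitely many of them join $D_0$ to $D_i$. Let $G=H+M$. This graph has maximum degree $k+1$.

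Given a finite set $S$ of vertices, call the unique infinite component of $H[D_i]-S$ the \emph{tail} of $D_i$. All but finitely many vertices of $G$ lie in tails, and $M$ joins the tail of $D_0$ to every other tail. So $G$ has exactly one end, $\omega$.

For $F\subseteq M$ let $X_F$ be the closure of $H+F$. Call $F$ \emph{wide} if the set of all $i$ for which $F$ has an edge from $D_0$ to $D_i$ is unbounded both above and below.

\smallskip
{\bf Claim 1:} {\it In $H$, every finite non-empty set $A$ of vertices has at least $k$ neighbors outside $A$.}

Pick $a\in A$. The double ray $R_{i,j}$ through $a$ contains two such neighbors. The other $m$ neighbors of $a$ lie on $m$ further double rays of our family, and each of these contains at least one.

\smallskip
{\bf Claim 2:} {\it $X_F$ is $k$-connected if and only if $F$ is wide.}

Suppose that for some $N\geq 0$ no edge of $F$ meets $\bigcup_{i>N}D_i$. Then the $k-1$ points $\omega,r_{N,1}^0,\ldots,r_{N,m}^0$ separate this set from the rest of $X_F$. Similarly, if for some $N<0$ no edge of $F$ meets $\bigcup_{i\leq N}D_i$, then $\omega,r_{N,1}^1,\ldots,r_{N,m}^1$ separate $X_F$.

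Now let $F$ be wide, and suppose $(A,S,B)$ is a separation of $X_F$ of order less than $k$. If $\omega\notin S$, then whichever of $A,B$ misses $\omega$ is finite, contradicting Claim~1. So $S=S'\cup\{\omega\}$ for a set $S'$ of at most $m$ vertices, and the graph $(H+F)-S'$ is disconnected.

Take tails with respect to $S'$. By Claim~1 every component of $H-S'$ is infinite, and so contains a tail. The tails of $D_i$ and $D_{i+1}$ lie in the same component of $H-S'$ unless $S'$ meets all of $R_{i,1},\ldots,R_{i,m}$, and this happens for at most one $i$. As $F$ is wide, it joins the tail of $D_0$ to tails of arbitrarily large and of arbitrarily small index. So $(H+F)-S'$ is connected after all, and the claim follows.

\smallskip
In particular $|G|=X_M$ is $k$-connected, and hence so is the graph $G$.

\smallskip
{\bf Claim 3:} {\it Every $k$-connected standard subspace $Y$ of $|G|$ is of the form $X_F$.}

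All vertices of $Y$ have degree at least $k$ in $Y$. Since $G[U]$ has maximum degree one, $Y$ has a vertex outside $U$. Every such vertex has degree exactly $k$ in $G$, so all its edges belong to $Y$. Since $H-U$ is connected, $Y$ contains all vertices outside $U$ together with their edges. As $U$ is independent in $H$, it follows that $H\subseteq Y$, proving the claim.

\smallskip
A wide set is non-empty, and remains wide when one edge is removed. So by Claims~2 and~3 no $k$-connected standard subspace of $|G|$ is edge-minimal.
\end{proof}

\section{Points of Small Degree}\label{sec:degree}

It remains to prove Theorem~(B)(i). Throughout this section $k\geq 3$, and $X$ is an edge-minimal $k$-connected standard subspace.

\subsection{Fragments}

For every edge $e=ab$ of $X$, the space $X-e$ has a separation $(A,S,B)$ of order at most $k-1$. This is not a separation of $X$, so we may assume that $a\in A$ and $b\in B$. Then $e$ is the only $A$--$B$ edge of $X$. We call $(A,S,B)$ a \emph{separation for $ab$}, and the sets $A$ and $B$ \emph{fragments}. A fragment has no splitting: if $A',A''$ were a splitting of $A$ with $a\in A'$, then $(A'',S,A'\cup B)$ would be a separation of $X$.

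For graphs the next lemma is due to Mader, \cite{MaderFin,MaderInf}; see also \cite{SteinExt}. His argument works equally well when separators contain ends.

\begin{lemma}\label{lem:cycle}
Every finite cycle in $X$ contains a vertex of degree $k$.
\end{lemma}

\begin{proof}
Suppose all vertices of the cycle $a_0a_1\cdots a_{n-1}a_0$ have degree greater than $k$. Reading indices modulo $n$, let $(L_i,S_i,R_i)$ be a separation for $a_ia_{i+1}$. We claim that for every $i$,
\begin{equation}\label{eq:grow}
L_i\setminus L_{i+1}\ \text{ is finite and }\ |L_i\setminus L_{i+1}|<|L_{i+1}\setminus L_i|.
\end{equation}
Granting this, put $I=\bigcap_i L_i$. Then all the sets $L_i\setminus I$ are finite, and their sizes increase strictly all the way around the cycle, which is absurd.

To prove \eqref{eq:grow}, write $(L,S,R)$ and $(L',S',R')$ for the separations with indices $i$ and $i+1$, and put $a=a_{i+1}\in R\cap L'$. Let
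\[
Q=(S\cap L')\cup(S\cap S')\cup(S'\cap R),\qquad Q'=(S\cap R')\cup(S\cap S')\cup(S'\cap L).
\]
Then $|Q|+|Q'|=|S|+|S'|\leq 2k-2$.

The sets $R\cap L'$, $Q$ and $L\cup R'$ partition $P$, and the only edges from the first to the last are $aa_i$ and $aa_{i+2}$. Suppose $|Q|\leq k-2$. As $Q\cup\{a\}$ does not separate $X$, we have $R\cap L'=\{a\}$. But then $a$ has degree at most $|Q|+2\leq k$. Hence $|Q|\geq k-1$, and so $|Q'|\leq k-1$.

The sets $L\cap R'$, $Q'$ and $R\cup L'$ also partition $P$. Here there is no edge from the first to the last, since $a_i\notin R'$ and $a_{i+2}\notin L$. As $X$ is $k$-connected, $L\cap R'=\emptyset$, and thus $L\setminus L'=L\cap S'$. From $|Q|\geq|S'|$ we get $|L\cap S'|\leq|S\cap L'|$. Since $L'\setminus L$ contains $S\cap L'$ as well as the vertex $a\notin S$, this proves \eqref{eq:grow}.
\end{proof}

\begin{lemma}\label{lem:small}
Every clopen set $U$ which contains an end contains a fragment.
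\end{lemma}

\begin{proof}
Choose distinct edges $e_1,e_2,\ldots$ inside $U$ converging to an end $\omega\in U$, and for each $n$ a separation $(A_n,S_n,B_n)$ for $e_n$. Suppose none of the sets $A_n,B_n$ is contained in $U$. They all meet $U$ and have no splitting, so each contains an endvertex of one of the finitely many edges leaving $U$. Passing to a subsequence, we find vertices $p,q$ with $p\in A_n$ and $q\in B_n$ for all $n$.

By compactness we may also assume that the sets $S_n$ have equal size and converge, point by point, to a set $S$ with $|S|\leq k-1$. So a closed set which misses $S$ misses $S_n$ for all large $n$. The vertices $p$ and $q$ are isolated points, and therefore lie outside $S$.

Suppose first that $\omega\in S$. Since $X-S$ is connected, some region $R$ contains $p$ and $q$ and misses $S$. For large $n$ it misses $S_n$ and both endvertices of $e_n$. Then $A_n\cap R$ and $B_n\cap R$ form a splitting of $R$, which is impossible.

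So $\omega\notin S$. Choose a clopen neighborhood $D$ of $\omega$ which misses $S$ and has at least three points in its complement. For all large $n$, the set $D$ misses $S_n$ and has $e_n$ inside it, and $A_n\cap D$ is clopen. Among these $n$ there are two, say $m$ and $n$, for which $A_m$ and $A_n$ contain the same endvertices of the finitely many edges leaving $D$. Consider the clopen set
\[
J=(A_m\mathbin{\triangle}A_n)\cap D.
\]
It contains exactly one endvertex of $e_n$, so it is non-empty, and no edges other than $e_m$ and $e_n$ leave it. The endvertices of these two edges outside $J$, of which there are at most two, separate $J$ from some point outside $D$. This contradicts $k\geq 3$.
\end{proof}

Example~3 shows that the next lemma has no counterpart for $k=2$.

\begin{lemma}\label{lem:ends}
A fragment which contains no vertex of degree $k$ contains infinitely many ends.
\end{lemma}

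\begin{proof}
Let $A$ be such a fragment, and $(A,S,B)$ a corresponding separation for an edge $ab$. By Lemma~\ref{lem:cycle}, the vertices in $A$ and the edges of $X$ inside $A$ form a forest $\Phi$.

Suppose $A$ is finite. Then it contains no end, and $\Phi$ is a tree. If $A=\{a\}$, then $a$ has degree at most $|S|+1\leq k$. Otherwise the same bound holds for a leaf of $\Phi$ other than $a$. So $A$ is infinite, and hence so is $\Phi$.

The set $W$ of vertices in $A$ with a neighbor outside $A$ is finite. Choose a vertex $y$ of $\Phi$ which lies neither in $W$ nor on a path of $\Phi$ between two vertices of $W$. Then $y$ has more than $k$ neighbors in $\Phi$, and at most one of them lies in a component of $\Phi-y$ that meets $W$. Let $T$ be a component of $\Phi-y$ which contains a neighbor of $y$ and misses $W$, and root $T$ at that neighbor. Every vertex $t$ of $T$ has at least $k$ children. Writing $T_t$ for the set consisting of $t$ and its descendants, exactly one edge of $X$ leaves $T_t$.

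Suppose the closure of $T$ contains only finitely many ends. It contains at least one, say $\omega$. Choose a clopen neighborhood $D$ of $\omega$ containing none of the others. Infinitely many vertices of $T$ lie in $D$, and only finitely many edges leave $D$, so $T_t\subseteq D$ for some vertex $t$ other than the root. The closure of $T_t$ is $T_t\cup\{\omega\}$. Thus $\omega$ and the parent of $t$ separate $T_t$ from the siblings of $t$, contradicting $k\geq 3$.

So the closure of $T$ contains infinitely many ends. They all lie in $A\cup S$, and $S$ is finite.
\end{proof}

\subsection{Ends of Small Degree}

\begin{proof}[Proof of Theorem~(B)(i)]
If $X$ contains no end, then it is a finite graph of minimum degree at least three. So it contains a cycle, and by Lemma~\ref{lem:cycle} a vertex of degree $k$. It therefore suffices to consider a clopen set $U$ which contains an end but no vertex of degree $k$, and to find in it continuum many ends of degree at most $k$.

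By Lemma~\ref{lem:small}, $U$ contains a fragment. By Lemma~\ref{lem:ends}, every fragment in $U$ contains two disjoint clopen sets, of diameter as small as we please, each of which contains an end. By Lemma~\ref{lem:small} each of these contains a fragment in turn. Iterating along the binary tree, we obtain continuum many points $x\in U$, each of which is the intersection of a sequence
\[
U_1\supseteq A_1\supseteq U_2\supseteq A_2\supseteq\cdots,
\]
where the $A_n$ are fragments and the $U_n$ are clopen sets whose diameters tend to zero. Every $U_n$ contains an end, so $x$ is an end.

Let $(A_n,S_n,B_n)$ be a corresponding separation for an edge $a_nb_n$. Let $O_n$ consist of $A_n$ and the interiors of all edges of $X$ incident with $A_n$. Then $O_n$ is an open subset of $X$ whose boundary lies in $S_n\cup\{b_n\}$, and so has at most $k$ points. By Lemma~\ref{lem:basic}(a), the sets $O_n$ form a neighborhood base at $x$ in $X$. Given finitely many arcs which end in $x$ and are otherwise disjoint, choose $n$ such that $O_n$ contains none of them. They then meet the boundary of $O_n$ in distinct points, so there are at most $k$ of them. Hence $x$ has degree at most $k$.
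\end{proof}

\begin{thebibliography}{99}

\bibitem{DBook}
R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{DSurv}
R.~Diestel, \emph{Locally finite graphs with ends: a topological approach}, arXiv:0912.4213.

\bibitem{EGP}
B.~Espinoza, P.~Gartside and M.~Pitz, \emph{Graph-like compacta: characterizations and Eulerian loops}, J.~Graph Theory \textbf{95} (2020).

\bibitem{Halin69}
R.~Halin, \emph{A theorem on $n$-connected graphs}, J.~Combin. Theory \textbf{7} (1969), 150--154.

\bibitem{Halin71}
R.~Halin, \emph{Unendliche minimale $n$-fach zusammenh\"angende Graphen}, Abh. Math. Sem. Univ. Hamburg \textbf{36} (1971), 75--88.

\bibitem{MaderFin}
W.~Mader, \emph{Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen}, Arch. Math. \textbf{23} (1972), 219--224.

\bibitem{MaderInf}
W.~Mader, \emph{\"Uber minimal $n$-fach zusammenh\"angende, unendliche Graphen und ein Extremalproblem}, Arch. Math. \textbf{23} (1972), 553--560.

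\bibitem{SteinMin}
M.~Stein, \emph{Ends and vertices of small degree in infinite minimally $k$-(edge)-connected graphs}, SIAM J.~Discrete Math. \textbf{24} (2010), 1584--1596.

\bibitem{SteinExt}
M.~Stein, \emph{Extremal infinite graph theory}, Discrete Math. \textbf{311} (2011), 1472--1496.

\bibitem{TV}
C.~Thomassen and A.~Vella, \emph{Graph-like continua, augmenting arcs, and Menger's theorem}, Combinatorica \textbf{28} (2008), 595--623.

\end{thebibliography}

\end{document}
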